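\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Sup-norm estimate in a moving thin domain]{A short proof of the sup-norm error estimate for the heat equation in a moving thin domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Miura proved that a classical solution of the heat equation in a moving thin domain with no-flux boundary condition is approximated in the sup-norm, to first order in the thickness, by a solution of a limit equation on a moving hypersurface.
  We give a short, self-contained proof, which consists of one change of unknown, one barrier, and one corrector.
  The corrector is built from difference quotients of the limit solution.
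  As a result, the extra regularity hypothesis that was imposed for domains of variable thickness is not needed.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

\subsection{Problem settings and main result} \label{SS:Main}
Fix $n\geq2$ and $T>0$.
Let $\Gamma(t)$, $t\in[0,T]$, be a smoothly evolving family of smooth, closed, connected hypersurfaces in $\mathbb{R}^n$, with outward unit normal $\nu$ and outer normal velocity $V_\Gamma$.
Put $S_T=\bigcup_{t\in(0,T]}\Gamma(t)\times\{t\}$.
Two smooth functions $g_0,g_1$ on $\overline{S_T}$ with $g=g_1-g_0>0$ determine the thin domain
\begin{align*}
  \Omega_\varepsilon(t) = \{y+r\nu(y,t) \mid y\in\Gamma(t), \ \varepsilon g_0(y,t)<r<\varepsilon g_1(y,t)\}.
\end{align*}
We write $Q_{\varepsilon,T}$ and $\partial_\ell Q_{\varepsilon,T}$ for the unions over $t\in(0,T]$ of $\Omega_\varepsilon(t)\times\{t\}$ and $\partial\Omega_\varepsilon(t)\times\{t\}$, and $\nu_\varepsilon$ and $V_\varepsilon$ for the outward unit normal and the outer normal velocity of $\partial\Omega_\varepsilon(t)$.
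Diffusion with a constant coefficient $k_d>0$ and no flux through the moving boundary is described by
\begin{align} \label{E:Heat}
  \left\{
  \begin{alignedat}{2}
    \partial_t\rho^\varepsilon-k_d\Delta\rho^\varepsilon &= f^\varepsilon &\quad &\text{in } Q_{\varepsilon,T}, \\
    \nu_\varepsilon\cdot\nabla\rho^\varepsilon+k_d^{-1}V_\varepsilon\rho^\varepsilon &= 0 &\quad &\text{on } \partial_\ell Q_{\varepsilon,T}, \\
    \rho^\varepsilon|_{t=0} &= \rho_0^\varepsilon &\quad &\text{in } \Omega_\varepsilon(0).
  \end{alignedat}
  \right.
\end{align}
Its limit as $\varepsilon\to0$, identified by Miura \cite{Miu17}, is
\begin{align} \label{E:Limit}
  \left\{
  \begin{alignedat}{2}
    \partial^\circ(g\eta)-gV_\Gamma H\eta-k_d\,\mathrm{div}_\Gamma(g\nabla_\Gamma\eta) &= gf &\quad &\text{on } S_T, \\
    \eta|_{t=0} &= \eta_0 &\quad &\text{on } \Gamma(0).
  \end{alignedat}
  \right.
\end{align}
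In this equation $\nabla_\Gamma=(\underline{D}_1,\dots,\underline{D}_n)^T=(I_n-\nu\otimes\nu)\nabla$ and $\mathrm{div}_\Gamma=\nabla_\Gamma\cdot{}$ are the tangential gradient and divergence, $H=-\mathrm{div}_\Gamma\nu$, and $\partial^\circ=\partial_t+V_\Gamma\nu\cdot\nabla$.

A classical solution of \eqref{E:Heat} is a pointwise solution in the class
\begin{align*}
  \mathcal{C}_\varepsilon = \{v\in C(\overline{Q_{\varepsilon,T}}) \mid \nabla v\in C(Q_{\varepsilon,T}\cup\partial_\ell Q_{\varepsilon,T}), \ \partial_tv,\nabla^2v\in C(Q_{\varepsilon,T})\}.
\end{align*}
A classical solution of \eqref{E:Limit} is a pointwise solution in $C(\overline{S_T})\cap C^{2,1}(S_T)$.
Here $\eta\in C^{2,1}(S_T)$ means that the functions
\begin{align} \label{E:List}
  \eta, \quad \partial^\circ\eta, \quad \underline{D}_j\eta, \quad \underline{D}_j\underline{D}_l\eta \qquad (j,l=1,\dots,n)
\end{align}
are continuous on $S_T$, and $\|\eta\|_{C^{2,1}(S_T)}$ is the sum of their sup-norms.
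The sup-norm on a set $U$ is denoted by $\|\cdot\|_{C(U)}$.

Let $d(\cdot,t)$ be the signed distance from $\Gamma(t)$, positive outside, and let $\pi(\cdot,t)$ be the nearest point projection onto $\Gamma(t)$.
As usual (see \cite[Section 14.6]{GilTru01}), we fix $\delta>0$ such that $d$ and $\pi$ are well defined and smooth on the compact closure of the tube
\begin{align*}
  N_T = \{(x,t)\in\mathbb{R}^n\times(0,T] \mid |d(x,t)|<\delta\}.
\end{align*}
A function $\xi$ on the surface is extended to the tube by $\bar{\xi}(x,t)=\xi(\pi(x,t),t)$.
Finally, $\varepsilon_0\in(0,1)$ is any number with $\varepsilon_0|g_i|\leq\delta$ on $\overline{S_T}$ for $i=0,1$.

\begin{theorem} \label{T:Main}
  Let $\varepsilon\in(0,\varepsilon_0)$, and let $\rho^\varepsilon$ and $\eta$ be classical solutions of \eqref{E:Heat} and \eqref{E:Limit} with data $\rho_0^\varepsilon\in C(\overline{\Omega_\varepsilon(0)})$, $f^\varepsilon\in C(Q_{\varepsilon,T})$, $\eta_0\in C(\Gamma(0))$, and $f\in C(S_T)$.
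  Then
  \begin{align} \label{E:Main}
    \|\rho^\varepsilon-\bar{\eta}\|_{C(\overline{Q_{\varepsilon,T}})} \leq c_T\Bigl(\|\rho_0^\varepsilon-\bar{\eta}_0\|_{C(\overline{\Omega_\varepsilon(0)})}+\|f^\varepsilon-\bar{f}\|_{C(Q_{\varepsilon,T})}+\varepsilon\|\eta\|_{C^{2,1}(S_T)}\Bigr),
  \end{align}
  where $c_T$ depends only on $T$, $k_d$, $\delta$, $g_0$, $g_1$, and the family $\Gamma(t)$.
\end{theorem}

This contains both main results of Miura \cite[Theorems 1.1 and 1.2]{Miu23}.
The first of them assumes that $g_0$ and $g_1$ are functions of $t$ alone.
The second allows general $g_0$ and $g_1$ under the hypothesis
\begin{align} \label{E:Extra}
  h_i=\nabla_\Gamma g_i\cdot\nabla_\Gamma\eta\in C(\overline{S_T})\cap C^{2,1}(S_T), \quad i=0,1.
\end{align}
Their bounds are \eqref{E:Main} with further nonnegative terms on the right: $\varepsilon c_T\|\eta_0\|_{C(\Gamma(0))}$ in both, and $\varepsilon c_T$ times norms of $h_0$ and $h_1$ in the second.
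Whether \eqref{E:Extra} can be dropped is discussed, but not decided, in \cite[Section 1.1]{Miu23}.

\subsection{Idea of the proof} \label{SS:Idea}
Like Miura, we apply the maximum principle to the difference between the solution and an approximation that is quadratic in the normal variable.
The weight $\exp(-k_d^{-1}d\,\overline{V_\Gamma})$ and the product $(d-\varepsilon\bar{g}_0)(d-\varepsilon\bar{g}_1)$ used below are also taken from \cite[Section 3]{Miu23}.
The proof becomes shorter for three reasons.

First, we divide $\rho^\varepsilon$ by the weight at the outset, before choosing the approximation, whereas in \cite{Miu23} the weight serves only the a priori estimate.
This one substitution produces the curvature term of \eqref{E:Limit} and makes the Robin coefficient of order $\varepsilon$.
The a priori estimate then follows by comparison with one explicit function.
Moreover, the first-order term of the asymptotic expansion disappears, together with its interaction with the second-order term.
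What remains is to interpolate two boundary residuals of size $\varepsilon$.

Second, we treat the two boundary components as the zero sets of $d-\varepsilon\bar{g}_i$.
The boundary condition is then exactly affine in $\varepsilon$, with smooth coefficients on a fixed compact set, so $\nu_\varepsilon$ and $V_\varepsilon$ need not be expanded.
One consequence of the chain rule (Lemma \ref{L:Ext}) replaces the calculations with the Weingarten map in \cite[Section 2]{Miu23}.

Third, one argument covers all $g_0$ and $g_1$.
The boundary residuals contain $h_i$, and \eqref{E:Extra} arises if $h_i$ is put into the corrector and differentiated twice.
We use instead a difference quotient of $\eta$ with step of order $\varepsilon$.
Its time derivative and Hessian are at most of order $\varepsilon^{-1}$, which suffices because the corrector carries a factor $\varepsilon^2$.

\subsection{Literature overview} \label{SS:Lit}
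Reaction-diffusion equations were studied in flat thin domains by Hale and Raugel \cite{HalRau92} and in curved ones by Prizzi, Rinaldi, and Rybakowski \cite{PrRiRy02}.
For domains around a moving hypersurface, Miura obtained \eqref{E:Limit} and an $L^2$ error estimate in \cite{Miu17}, the sup-norm estimate in \cite{Miu23}, and a weak convergence theorem for the parabolic $p$-Laplace equation in \cite{Miu26}.
We know of no earlier proof of the sup-norm estimate other than that of \cite{Miu23}.

Birindelli, Briani, and Ishii \cite{BiBrIs24a} used the perturbed test functions of Evans \cite{Eva89} to prove uniform convergence, without a rate, for fully nonlinear elliptic Neumann problems in stationary flat thin domains; see \cite{BiBrIs24b} for oblique boundary conditions.
In \cite{BiBrIs24a} the coefficient of a quadratic corrector is already replaced by a smoother function, chosen independently of $\varepsilon$.
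Smoothing such a coefficient at scale $\varepsilon$ in order to save derivatives is a standard device in homogenization (see Zhikov and Pastukhova \cite{ZhiPas16}).
Our difference quotient is a one-directional form of the Steklov average used there.

\subsection{Organization of this paper} \label{SS:Org}
Section \ref{S:Prelim} contains the chain rule lemma and the change of unknown.
The barrier argument is in Section \ref{S:Apriori}.
In Section \ref{S:Proof} we construct the corrector and prove Theorem \ref{T:Main}.

\section{Preliminaries} \label{S:Prelim}
Throughout, $\varepsilon\in(0,\varepsilon_0)$ and $i\in\{0,1\}$.
The letter $c$ denotes positive constants with the same dependence as $c_T$, and $F=O(s)$ means $|F|\leq cs$.

\subsection{Moving surface} \label{SS:Surf}
In the tube we have
\begin{align} \label{E:Dist}
  \nabla d = \bar{\nu}, \quad \bar{\nu}\cdot\nabla\bar{\xi} = 0, \quad \partial_td = -\overline{V_\Gamma}
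\end{align}
for every differentiable $\xi$.
The first identity is the basic property of the distance function, and the second says that $\bar{\xi}$ is constant on normal segments.
The third holds on the surface, as one sees by differentiating $d(y(t),t)=0$ along a curve $y(t)\in\Gamma(t)$.
It extends to the tube because $\bar{\nu}\cdot\nabla\partial_td=\frac{1}{2}\partial_t|\nabla d|^2=0$.

On the surface, $\mathrm{div}_\Gamma\nabla w=\Delta w-\nu\cdot(\nabla^2w)\nu$ for any function $w$ of class $C^2$ in $x$.
Hence
\begin{align} \label{E:Affine}
  \Delta w = \mathrm{div}_\Gamma\nabla w \quad\text{on } S_T \quad\text{if $w$ is affine on normal segments}.
\end{align}
In particular, $\Delta d=-H$ on $S_T$.

\begin{lemma} \label{L:Ext}
  Let $\eta\in C^{2,1}(S_T)$ and $M=\|\eta\|_{C^{2,1}(S_T)}<\infty$.
  Then $\partial_t\bar{\eta}$, $\nabla\bar{\eta}$, and $\nabla^2\bar{\eta}$ are continuous in $N_T$, and
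  \begin{align} \label{E:OnSurf}
    \nabla\bar{\eta} = \nabla_\Gamma\eta, \quad \partial_t\bar{\eta} = \partial^\circ\eta, \quad \Delta\bar{\eta} = \mathrm{div}_\Gamma\nabla_\Gamma\eta \quad\text{on } S_T.
  \end{align}
  If $A$ is a linear combination of the operators $1$, $\partial_t$, $\partial_j$, $\partial_j\partial_l$ with coefficients smooth on $\overline{N_T}$, then
  \begin{align} \label{E:Freeze}
    |A\bar{\eta}| \leq c_AM, \quad \Bigl|A\bar{\eta}-\overline{(A\bar{\eta})|_{S_T}}\Bigr| \leq c_AM|d| \quad\text{in } N_T,
  \end{align}
  where $c_A$ depends only on $A$ and the tube.
\end{lemma}

\begin{proof}
  The tangent space of $S_T$ is spanned by $(V_\Gamma\nu,1)$ and the vectors tangent to $\Gamma(t)$.
  So $\eta$ is of class $C^1$ on $S_T$, and the chain rule gives
  \begin{align*}
    \partial_j\bar{\eta} = \partial_j\pi\cdot\overline{\nabla_\Gamma\eta}, \quad \partial_t\bar{\eta} = \overline{\partial^\circ\eta}+\partial_t\pi\cdot\overline{\nabla_\Gamma\eta}.
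  \end{align*}
  The first formula also applies to $\underline{D}_l\eta$.
  Therefore $A\bar{\eta}=\sum_\xi m_\xi\bar{\xi}$, where $\xi$ runs through the list \eqref{E:List} and the $m_\xi$ are smooth on $\overline{N_T}$ and independent of $\eta$.
  This proves the continuity.
  It also proves \eqref{E:Freeze}, since on passing from $x$ to $\pi(x,t)$ each $\bar{\xi}$ is unchanged and each $m_\xi$ changes by at most a constant times $|d|$.
  Finally, \eqref{E:OnSurf} follows from $\bar{\nu}\cdot\nabla\bar{\eta}=0$, the definitions of $\nabla_\Gamma$ and $\partial^\circ$, and \eqref{E:Affine}.
\end{proof}

\subsection{Moving thin domain} \label{SS:Thin}
Set
\begin{align*}
  \phi_i = d-\varepsilon\bar{g}_i, \quad \Sigma_i = \{(x,t)\in N_T \mid \phi_i(x,t)=0\}, \quad s_0=-1, \quad s_1=1.
\end{align*}
Then $Q_{\varepsilon,T}$ is the subset of $N_T$ where $\phi_1<0<\phi_0$, and $\partial_\ell Q_{\varepsilon,T}=\Sigma_0\cup\Sigma_1$.
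Note that $|\nabla\phi_i|\geq\bar{\nu}\cdot\nabla\phi_i=1$ and
\begin{align} \label{E:Phi}
  \phi_1 = -\varepsilon\bar{g} \quad\text{on } \Sigma_0, \qquad \phi_0 = \varepsilon\bar{g} \quad\text{on } \Sigma_1.
\end{align}
As for any moving level set, $\nu_\varepsilon=s_i\nabla\phi_i/|\nabla\phi_i|$ and $V_\varepsilon=-s_i\partial_t\phi_i/|\nabla\phi_i|$ on $\Sigma_i$.
Thus the boundary condition in \eqref{E:Heat} reads
\begin{align} \label{E:Level}
  \nabla\phi_i\cdot\nabla\rho^\varepsilon-k_d^{-1}(\partial_t\phi_i)\rho^\varepsilon = 0 \quad\text{on } \Sigma_i.
\end{align}
We put $\theta=-k_d^{-1}d\,\overline{V_\Gamma}$ and conjugate the heat operator and \eqref{E:Level} by $e^\theta$:
\begin{align*}
  Lv = e^{-\theta}(\partial_t-k_d\Delta)(e^\theta v), \quad B_iv = e^{-\theta}\,\nabla\phi_i\cdot\nabla(e^\theta v)-k_d^{-1}(\partial_t\phi_i)v.
\end{align*}

\begin{lemma} \label{L:Conj}
  We have
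  \begin{align*}
    Lv = \partial_tv-k_d\Delta v+b\cdot\nabla v+qv, \quad B_iv = \nabla\phi_i\cdot\nabla v+\varepsilon\beta_iv,
  \end{align*}
  where $b$, $q$, and $\beta_i$ are smooth on $\overline{N_T}$, are independent of $\varepsilon$, and satisfy
  \begin{align} \label{E:Coef}
    b = 2V_\Gamma\nu, \quad q = -V_\Gamma H, \quad \beta_i = k_d^{-1}\partial^\circ g_i \quad\text{on } S_T.
  \end{align}
\end{lemma}

\begin{proof}
  By \eqref{E:Dist}, $\nabla d\cdot\nabla\theta=k_d^{-1}\partial_td$.
  Hence the product rule gives the two formulas with
  \begin{align*}
    b = -2k_d\nabla\theta, \quad q = \partial_t\theta-k_d|\nabla\theta|^2-k_d\Delta\theta, \quad \beta_i = k_d^{-1}\partial_t\bar{g}_i-\nabla\bar{g}_i\cdot\nabla\theta.
  \end{align*}
  On $S_T$ we have $d=0$ and $\Delta d=-H$, so \eqref{E:Dist} yields
  \begin{align*}
    k_d\nabla\theta = -V_\Gamma\nu, \quad k_d\partial_t\theta = V_\Gamma^2, \quad k_d\Delta\theta = V_\Gamma H.
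  \end{align*}
  These identities and \eqref{E:OnSurf} for $g_i$ give \eqref{E:Coef}.
\end{proof}

\section{Uniform a priori estimate} \label{S:Apriori}

\begin{lemma} \label{L:Max}
  Suppose that $v\in\mathcal{C}_\varepsilon$ and $K\geq0$ satisfy
  \begin{align*}
    |v(\cdot,0)| \leq K \ \text{ on } \overline{\Omega_\varepsilon(0)}, \quad |Lv| \leq K \ \text{ in } Q_{\varepsilon,T}, \quad |B_iv| \leq \varepsilon K \ \text{ on } \Sigma_i \quad (i=0,1).
  \end{align*}
  Then $|v|\leq cK$ on $\overline{Q_{\varepsilon,T}}$.
\end{lemma}

\begin{proof}
  Let $z=e^{\lambda t}\psi$ with $\psi=\exp(\mu\phi_0\phi_1)$ and constants $\lambda,\mu>0$.
  By \eqref{E:Phi},
  \begin{align*}
    s_iB_iz = \varepsilon\bigl(\mu\bar{g}|\nabla\phi_i|^2+s_i\beta_i\bigr)z \quad\text{on } \Sigma_i,
  \end{align*}
  while $Lz=(\lambda+\psi^{-1}L\psi)z$.
  Fix $\mu$ so that $\mu\bar{g}\geq1+|\beta_0|+|\beta_1|$ on $\overline{N_T}$.
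  Now $\psi$ is a smooth positive function of $(x,t,\varepsilon)$ on the compact set $\overline{N_T}\times[0,1]$, so we can fix $\lambda\geq1+|\psi^{-1}L\psi|$ independently of $\varepsilon$.
  Then
  \begin{align*}
    c^{-1} \leq z \leq c \ \text{ and } \ Lz \geq z \quad\text{on } \overline{N_T}, \qquad s_iB_iz \geq \varepsilon z \quad\text{on } \Sigma_i.
  \end{align*}

  Let $m$ be the maximum of $|v|/z$ on $\overline{Q_{\varepsilon,T}}$, attained at a point $P$.
  After replacing $v$ by $-v$ if necessary, $w=v-mz$ is nonpositive and vanishes at $P$.
  There are three cases, and in each of them we evaluate all functions at $P$.
  \begin{itemize}
    \item If $P$ lies at time $0$, then $mz=v\leq K$.
    \item If $P\in Q_{\varepsilon,T}$, then $w=0$, $\nabla w=0$, $\Delta w\leq0$, and $\partial_tw\geq0$.
    Thus $Lw\geq0$, and $mz\leq mLz\leq Lv\leq K$.
    \item If $P\in\Sigma_i$, then $w=0$ and $\nu_\varepsilon\cdot\nabla w\geq0$.
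    Thus $s_iB_iw\geq0$, and $\varepsilon mz\leq ms_iB_iz\leq s_iB_iv\leq\varepsilon K$.
  \end{itemize}
  In all cases $mz(P)\leq K$.
  Hence $|v|\leq mz\leq cK$ everywhere.
\end{proof}

\section{Proof of the main result} \label{S:Proof}
Put
\begin{align*}
  M = \|\eta\|_{C^{2,1}(S_T)}, \quad K = \|\rho_0^\varepsilon-\bar{\eta}_0\|_{C(\overline{\Omega_\varepsilon(0)})}+\|f^\varepsilon-\bar{f}\|_{C(Q_{\varepsilon,T})}+\varepsilon M.
\end{align*}
We may assume that $K<\infty$.
Unless another set is named, the estimates below hold on $Q_{\varepsilon,T}\cup\partial_\ell Q_{\varepsilon,T}$.
There $d$, $\phi_0$, $\phi_1$, and $e^{\pm\theta}-1$ are $O(\varepsilon)$, and the derivatives of $\phi_0$ and $\phi_1$ of first and second order are $O(1)$.

\medskip
\noindent\emph{Step 1: the residuals of $\bar{\eta}$.}
Let $\zeta_i=\nabla_\Gamma g_i\cdot\nabla_\Gamma\eta-k_d^{-1}(\partial^\circ g_i)\eta$.
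By \eqref{E:OnSurf}, \eqref{E:Coef}, and equation \eqref{E:Limit} divided by $g$,
\begin{align*}
  L\bar{\eta} = \partial^\circ\eta-k_d\,\mathrm{div}_\Gamma\nabla_\Gamma\eta-V_\Gamma H\eta = f+k_d\frac{\zeta_1-\zeta_0}{g} \quad\text{on } S_T.
\end{align*}
Also $B_i\bar{\eta}=-\varepsilon(\nabla\bar{g}_i\cdot\nabla\bar{\eta}-\beta_i\bar{\eta})$ by \eqref{E:Dist}, and the expression in parentheses equals $\zeta_i$ on $S_T$.
We apply \eqref{E:Freeze} to the $\varepsilon$-independent operators $L$ and $\nabla\bar{g}_i\cdot\nabla-\beta_i$ and obtain
\begin{align} \label{E:Resid}
  L\bar{\eta} = \bar{f}+k_d\frac{\bar{\zeta}_1-\bar{\zeta}_0}{\bar{g}}+O(\varepsilon M), \quad B_i\bar{\eta} = -\varepsilon\bar{\zeta}_i+O(\varepsilon^2M).
\end{align}

\medskip
\noindent\emph{Step 2: a twice differentiable substitute for $\bar{\zeta}_i$.}
Fix $\kappa>0$ with $\kappa|\nabla_\Gamma g_i|<\delta$ on $\overline{S_T}$, and set $X_{i,r}=\pi+r\kappa\varepsilon\,\overline{\nabla_\Gamma g_i}$ for $r\in[0,1]$.
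The point $X_{i,r}(x,t)$ has distance less than $\delta$ from $\Gamma(t)$, and the first and second derivatives of $X_{i,r}$ are $O(1)$.
Define
\begin{align} \label{E:Quot}
  a_i = \frac{\bar{\eta}(X_{i,1},t)-\bar{\eta}(X_{i,0},t)}{\kappa\varepsilon}-k_d^{-1}\,\overline{\partial^\circ g_i}\;\bar{\eta}.
\end{align}
Then $a_i\in\mathcal{C}_\varepsilon$ by Lemma \ref{L:Ext} and the continuity of $\eta$ on $\overline{S_T}$.
For $t>0$ we also have
\begin{align} \label{E:Int}
  a_i = \int_0^1\overline{\nabla_\Gamma g_i}\cdot(\nabla\bar{\eta})(X_{i,r},t)\,dr-k_d^{-1}\,\overline{\partial^\circ g_i}\;\bar{\eta}.
\end{align}
By \eqref{E:Freeze}, the functions $\bar{\eta}$, $\partial_t\bar{\eta}$, $\nabla\bar{\eta}$, and $\nabla^2\bar{\eta}$ are $O(M)$ in all of $N_T$.
In particular $(\nabla\bar{\eta})(X_{i,r},t)=\overline{\nabla_\Gamma\eta}+O(\varepsilon M)$, by \eqref{E:OnSurf} and the mean value theorem in $r$.
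It follows that
\begin{align} \label{E:Subst}
  a_i = \bar{\zeta}_i+O(\varepsilon M), \quad |a_i|+|\nabla a_i| \leq cM, \quad |\partial_ta_i|+|\nabla^2a_i| \leq c\varepsilon^{-1}M.
\end{align}
Here the first two bounds come from \eqref{E:Int}, differentiated at most once, and the last comes from differentiating \eqref{E:Quot}.

\medskip
\noindent\emph{Step 3: the corrector.}
Let
\begin{align*}
  u = \frac{\phi_0^2a_1-\phi_1^2a_0}{2\bar{g}} \in \mathcal{C}_\varepsilon.
\end{align*}
Each of its two terms has the form $\frac{1}{2}\phi^2a$, where $\phi\in\{\phi_0,\phi_1\}$ and $a=\pm a_i/\bar{g}$ obeys the last two bounds in \eqref{E:Subst}.
Since $\phi=O(\varepsilon)$ and $\nabla\phi=\bar{\nu}+O(\varepsilon)$,
\begin{align*}
  \partial_t(\tfrac{1}{2}\phi^2a) &= \phi a\,\partial_t\phi+\tfrac{1}{2}\phi^2\partial_ta = O(\varepsilon M), \\
  \nabla(\tfrac{1}{2}\phi^2a) &= \phi a\nabla\phi+\tfrac{1}{2}\phi^2\nabla a = \phi a\bar{\nu}+O(\varepsilon^2M), \\
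  \Delta(\tfrac{1}{2}\phi^2a) &= a|\nabla\phi|^2+\phi(a\Delta\phi+2\nabla\phi\cdot\nabla a)+\tfrac{1}{2}\phi^2\Delta a = a+O(\varepsilon M).
\end{align*}
Moreover $u=O(\varepsilon^2M)$.
Lemma \ref{L:Conj} and \eqref{E:Phi} therefore give
\begin{align*}
  Lu = -k_d\frac{a_1-a_0}{\bar{g}}+O(\varepsilon M) \quad\text{in } Q_{\varepsilon,T}, \qquad B_iu = \varepsilon a_i+O(\varepsilon^2M) \quad\text{on } \Sigma_i.
\end{align*}
We add this to \eqref{E:Resid} and use $a_i=\bar{\zeta}_i+O(\varepsilon M)$ to get
\begin{align} \label{E:Approx}
  L(\bar{\eta}+u) = \bar{f}+O(\varepsilon M) \quad\text{in } Q_{\varepsilon,T}, \qquad B_i(\bar{\eta}+u) = O(\varepsilon^2M) \quad\text{on } \Sigma_i.
\end{align}

\medskip
\noindent\emph{Step 4: conclusion.}
Equation \eqref{E:Limit} shows that $f=O(M)$.
The bounds $|\bar{\eta}|\leq M$ and $u=O(\varepsilon^2M)$ extend to $t=0$ by continuity.
By \eqref{E:Heat}, \eqref{E:Level}, and \eqref{E:Approx}, the function $v=e^{-\theta}\rho^\varepsilon-\bar{\eta}-u\in\mathcal{C}_\varepsilon$ thus satisfies
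\begin{alignat*}{2}
  v(\cdot,0) &= e^{-\theta}(\rho_0^\varepsilon-\bar{\eta}_0)+(e^{-\theta}-1)\bar{\eta}_0-u = O(K) &\quad &\text{on } \overline{\Omega_\varepsilon(0)}, \\
  Lv &= e^{-\theta}(f^\varepsilon-\bar{f})+(e^{-\theta}-1)\bar{f}+O(\varepsilon M) = O(K) &\quad &\text{in } Q_{\varepsilon,T}, \\
  B_iv &= O(\varepsilon^2M) = O(\varepsilon K) &\quad &\text{on } \Sigma_i.
\end{alignat*}
Lemma \ref{L:Max} gives $v=O(K)$ on $\overline{Q_{\varepsilon,T}}$, and hence
\begin{align*}
  \rho^\varepsilon-\bar{\eta} = e^\theta(v+u)+(e^\theta-1)\bar{\eta} = O(K) \quad\text{on } \overline{Q_{\varepsilon,T}}.
\end{align*}
This is \eqref{E:Main}. \qed

\end{document}
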